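\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ur}{U_{\rm reg}}
\begin{document}

\begin{center}
{\Large String Creation and the Exact Monodromy Group\\[2mm]
of Fractional D3-branes on ALE Spaces}\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
String creation is known to fix the 1-loop monodromy of the quiver gauge
theories on fractional D3-branes. We show that it fixes their entire
electric-magnetic monodromy group, with all instanton corrections included.
Starting from the Seiberg--Witten geometry, we prove that every monodromy on
the Coulomb branch is a product of monodromies from collisions of just two
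branes.

We then compute the group for asymptotically free and conformal ADE quivers,
finite or affine, with simple edges, at least two gauged nodes and one gauge
group larger than $SU(2)$. It is arithmetic. It is the full group which
preserves the Dirac pairing, the charges of probes modulo screening and, when
the quiver is bipartite, a quadratic form mod 2. On a unimodular lattice of
gauge charges it acts as $Sp(2r,\Z)$ or as a subgroup of index
$2^{r-1}(2^r\pm1)$, and a parity rule on the ranks decides which.
\end{abstract}

\section{Introduction}

Branes which pass through each other can create new branes or strings
\cite{HW,BDG}. Takayanagi \cite{T} showed that for fractional D-branes on
$\C^2/\Gamma$ the number of created strings is the open string Witten index
$C_{ij}$. He deduced that the gauge couplings on $\{n_j\}$ fractional D3-branes
have the monodromy
\begin{equation}
\tau_i\to\tau_i+\sum_j C_{ij}n_j . \label{oneloop}
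\end{equation}
This is a 1-loop statement, and the transformations obtained in this way all
commute.

The nonperturbative backgrounds have since been found. The Seiberg--Witten
geometry \cite{SW} was obtained for $A$ type quivers in \cite{W} and for all
ADE quivers in \cite{KMV,NP}. For $\C^2/\Z_2$ the exact twisted field was
derived in \cite{Cr,Bi}. These solutions define a nonabelian monodromy group
acting on the electric, magnetic and flavor charges, but they do not say which
group it is. The difficulty is that the singular locus on the Coulomb branch is
a hypersurface of high degree which passes through strongly coupled regions.

The group is known for $SU(2)$ \cite{SW}, and generators for pure $SU(n)$ were
given in \cite{KLTY,BC}. The closest results which identify such a group at
high rank are those of Baraglia \cite{Ba} for $SL(n)$ Hitchin systems on
compact curves of genus at least two, and those of Cr\'etois, Lang and Salter
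\cite{CL,Sa} for complete linear systems on toric surfaces. They concern other
families than the Coulomb branches considered here, on which masses and
couplings are held fixed, and they do not treat $D$ and $E$ type quivers. To
our knowledge the group has not been determined for the quiver theories.

Here we determine it from the numbers $C_{ij}$ and $n_i$. The answer is
(\ref{main}). We take the exact solution of \cite{NP} as our physical input
and derive the rest.

The plan is the following. Section 2 recalls the exact solution and lists our
assumptions. In section 3 we factorize (\ref{oneloop}) into reflections. In
section 4 we describe the charge lattice by string junctions. In section 5 we
prove that two-brane collisions generate the whole group, and in section 6 we
compute the group. Section 7 contains the conclusions. The analytic estimates
are proved in appendix A.

\section{Fractional D3-branes and their exact background}

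The types of fractional branes are the nodes of the McKay graph of $\Gamma$
\cite{DM}. Their Witten index is $C_{ij}=-2\delta_{ij}+a_{ij}$, where $a_{ij}$
is the adjacency matrix \cite{T}. We gauge a connected set $I$ of nodes and put
$n_i\ge2$ branes on each, so that the gauge group is $\prod_{i\in I}SU(n_i)$,
of rank $r=\sum_i(n_i-1)$. We assume $a_{ij}\le1$ on $I$, which excludes only
the $\Z_2$ orbifold with both nodes gauged.

We also allow flavor branes, for example fractional branes whose gauge
coupling is turned off. Individual branes of either kind are labeled by $p$,
and $p\in i$ means that $p$ is a gauge brane of type $i$. We write $C_{ip}$ and
$C_{pp'}$ for the corresponding indices. A flavor brane has $C_{ip}\in\{0,1\}$,
not all zero, and we set $C_{pp'}=0$ between flavor branes. We require
\begin{equation}
b_i=-\sum_pC_{ip}\ge0 ,
\end{equation}
so that each node is asymptotically free or conformal. Then either $I$ is a
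finite ADE diagram, or $I$ is the whole McKay graph and the system consists of
$N$ regular D3-branes with no flavors.

Let $z$ be the coordinate of the plane transverse to the branes and to the
orbifold. The flavor branes sit at fixed distinct points $a_p$, and we put
$P_i(z)=q_i\prod_{p\ {\rm flavor}}(z-a_p)^{C_{ip}}$, where $q_i\ne0$ is the
instanton factor. In terms of $Y_i(z)=\exp\la{\rm tr}\log(z-\Phi_i)\ra$, the
exact twisted fields $\tau_i(z)$ are
\begin{equation}
\xi_i\equiv e^{2\pi i\tau_i}=P_i\prod_{j\in I}Y_j^{C_{ij}} . \label{xi}
\end{equation}
Let $N_i(k)$ be the multiplicity of the weight $\omega_i-\sum_jk_j\alpha_j$ in
the $i$-th fundamental representation of the Lie algebra with diagram $I$. The
solution of Nekrasov and Pestun \cite{NP}, together with its asymptotically
free limits, is
\begin{equation}
\X_i\equiv Y_i\sum_kN_i(k)\prod_j\xi_j^{k_j}=R_i(z),\qquad
R_i(z)=t_i\prod_{p\in i}(z-a_p). \label{NP}
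\end{equation}
The constant $t_i=1+O(q)$, with $q=\max|q_j|$, is fixed by $Y_i\sim z^{n_i}$.
The sums $\sum_{p\in i}a_p$ are fixed and play the role of bifundamental
masses. The other coefficients of the $R_i$ are coordinates on the Coulomb
branch $U=\C^r$.

The Weyl group $W$ acts by $s_i:Y_i\to Y_i\xi_i$ and preserves the $\X_j$. For
a root $\beta=\sum k_j\alpha_j$ put $\xi_\beta=\prod\xi_j^{k_j}$. We use the
standard facts \cite{St,Lo,NP} that
\begin{equation}
D=\prod_iY_i^2\prod_{\beta>0}(1-\xi_\beta)^{2\,{\rm mult}\,\beta} \label{D}
\end{equation}
is a polynomial in the $\X_i$, and that $Y\mapsto\X$ is an unramified
$W$-covering where $D$ and the $P_i$ are nonzero. For finite $I$ the
coefficients of $D$ are polynomials in the $P_i$, and for affine $I$ the $P_i$
are constants. So (\ref{NP}) makes $D$ a polynomial in $z$ and $u\in U$. Its
zeros in $z$ are the \emph{branch points}. There are $2\sum n_i$ of them,
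because $D\sim{\rm const}\cdot z^{2\sum n_i}$ with a nonzero constant
independent of $u$.

We call $u$ regular if the branch points are distinct from each other and from
the flavor branes. The regular vacua form the complement $\Ur$ of an algebraic
hypersurface. It may omit some vacua which are physically nonsingular. This is
harmless, since removing an extra hypersurface does not change the image of the
fundamental group.

Let $\mathcal A$ be the affine space of the positions $a_p$ of the gauge
branes, so that $U=\mathcal A/\prod S_{n_i}$. The hyperplanes $a_p=a_{p'}$ in
$\mathcal A$ will be called \emph{walls}. We make two assumptions on the
parameters.
\begin{itemize}
\item Different pairs of branes give different walls. This holds for generic
masses. If all $n_i\ge3$ and there are no flavors, it holds for all masses,
including zero.
\item The $q_i$ are sufficiently small, for the given masses.
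\end{itemize}
Nothing is assumed about $u$. The loops we consider may run through any
strongly coupled region of the Coulomb branch.

\section{Splitting of the fractional branes}

A string in the $z$-plane carries a charge in the lattice
\begin{equation}
\Lambda=\bigoplus_{i\in I}\Z\alpha_i\oplus\Z f,\qquad
\alpha_i\cdot\alpha_j=C_{ij},\qquad f\cdot\Lambda=0,
\end{equation}
where $\alpha_i$ is a fractional D1-brane and $f$ is the fundamental string.
Its complex tension is the linear function with $\tau(\alpha_i)=\tau_i$ and
$\tau(f)=1$. The branches of $(Y,\tau)$ are related by $W$ and by integer
shifts of the $\tau_i$. These act on $\Lambda$ by reflections and by
$\alpha_i\to\alpha_i+k_if$. Hence $\Lambda$ is a local system away from the
branch points and flavor branes. We measure charges at a distant point $z_0$,
on the branch with $Y_i\sim z^{n_i}$.

In appendix A we prove two estimates. Both hold as $q\to0$, uniformly on
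compact sets of brane positions.
\begin{itemize}
\item[(W1)] Outside discs of fixed radius around the gauge branes there are no
branch points, and
$\xi_i=q_i\prod_p(z-a_p)^{C_{ip}}\,(1+O(q))$, where the last factor is single
valued and holomorphic.
\item[(W2)] Suppose that a closed disc contains only gauge branes of one type
$i$. Then $h=2\sqrt{q_i}\cos\pi\tau_i$ is holomorphic there, also in $u$ and
the $q_j$. At $q=0$ it equals $\prod_{p\in i}(z-a_p)$ times a nonvanishing
function. Moreover $D/(h^2-4q_i)$ has no zeros or poles, and
$\tau_j+\frac12C_{ij}\tau_i$ is holomorphic.
\end{itemize}
We say that the branes are \emph{separated} when these estimates apply with
each gauge brane alone in its disc. This is true for small $q$ on any compact
set which avoids the walls. Only finitely many compact sets will be needed.

For separated branes, (W1) shows that the monodromy around the brane $p$ is
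\begin{equation}
M_p\,\alpha_j=\alpha_j+C_{jp}f . \label{creation}
\end{equation}
This is the string creation rule of \cite{T}, and the product over $p$ gives
(\ref{oneloop}).

Now look inside the disc of $p\in i$. Near $a_p$ the function $h$ is a local
coordinate. The preimage of the segment $[-2\sqrt{q_i},2\sqrt{q_i}]$ is a
short cut, along which $\tau_i$ runs between two consecutive integers. Its ends
are two simple branch points, so separated vacua are regular. Around an end
where $\tau_i=k$, the difference $\tau_i-k$ changes sign and
$\tau_j+\frac12C_{ij}\tau_i$ is unchanged. The monodromy is therefore the
reflection
\begin{equation}
s_\beta\lambda=\lambda+(\lambda\cdot\beta)\beta
\end{equation}
in the charge $\beta=\alpha_i-kf$ which is tensionless at that end. The two
charges differ by $\pm f$, and comparison with (\ref{creation}) fixes their
order:
\begin{equation}
M_p=s_{\beta-f}\,s_\beta ,\qquad \beta\in\alpha_i+\Z f . \label{split}
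\end{equation}
So each fractional brane splits into two reflection points. For $\C^2/\Z_2$
this is the splitting studied in \cite{Cr}. Since $\Ur$ is connected, every
branch point in every regular vacuum has a reflection as its monodromy.

\section{String junctions and the charge lattice}

We adapt the junction calculus for 7-branes \cite{DZ}. A related description
of the homology of cameral covers is given in \cite{DP}.

In a regular vacuum, join the branch points and flavor branes $z_A$ to $z_0$ by
nonintersecting paths. Order them so that the total monodromy is
$\cdots M_2M_1$. A \emph{junction} $x$ has a prong of charge $\lambda_A$ on
each path, with $\sum_A\lambda_A=0$. At a branch point $\lambda_A$ is a
multiple of the tensionless charge $\beta_A$, and at a flavor brane it is a
multiple of $f$. The junctions form a lattice $V$, and we define
\begin{equation}
Z(x)=\sum_A\int_{z_A}^{z_0}\tau(\lambda_A)\,dz,\qquad
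\la x,x'\ra=\frac12\sum_{A<B}
(\lambda_A\cdot\lambda'_B-\lambda_B\cdot\lambda'_A). \label{pair}
\end{equation}

Any two systems of paths are related by moves in which one path is pulled
across the next point. A string is created in this process:
\begin{equation}
(\lambda_1,\lambda_2;\,M_1,M_2)\to
(\lambda_2+\lambda_1-M_2\lambda_1,\ M_2\lambda_1;\ M_2,\ M_2M_1M_2^{-1}).
\label{move}
\end{equation}
The move preserves $Z$ by contour deformation. It also preserves the pairing.
Flavor branes drop out of this check because $f$ is null. For
$\lambda_A=x_A\beta_A$ and $c=\beta_1\cdot\beta_2$, the new prongs are
$(x_2-cx_1)\beta_2$ and $x_1(\beta_1+c\beta_2)$, and their mutual contribution
is $\frac c2(x_1x_2'-x_2x_1')$ as before.

A loop in $\Ur$ braids the points $z_A$, and so acts on $V$ through
(\ref{move}). The image
\begin{equation}
G={\rm Im}\,\big(\pi_1(\Ur)\to{\rm Aut}\,V\big)
\end{equation}
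is the exact monodromy group.

For separated branes $V$ is easy to describe. A move between the two points in
(\ref{split}) shifts $\beta$ by $f$, so we may take $\beta=\alpha_i$. The two
prongs $(m_p+e_p)\alpha_i$ and $-e_p(\alpha_i-f)$ are then determined by their
sum $\lambda_p=m_p\alpha_i+e_pf$. Setting $m_p=0$ for flavor branes, we get
\begin{gather}
V=\Big\{(m_p,e_p)\ \Big|\ \sum_{p\in i}m_p=0\ \ (i\in I),\quad
\sum_pe_p=0\Big\},\\
\la x,x'\ra=\sum_p(m_pe'_p-e_pm'_p)
+\frac12\sum_{p<p'}C_{pp'}(m_pm'_{p'}-m_{p'}m'_p). \label{pair2}
\end{gather}
Let $\gamma_{pp'}$ be the fundamental string with $e_p=-e_{p'}=1$. It is a
W-boson if $C_{pp'}=-2$ and a quark if $C_{pp'}=1$. The $m_p$ span the coroot
lattice, and $\la x,\gamma_{pp'}\ra=m_p-m_{p'}$. Thus $V$ is the lattice of
electric, magnetic and flavor charges with its Dirac pairing. After
integration by parts, $Z$ gives the periods of the differentials
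$z\,d\log Y_i$ around and between the cuts, which are the special coordinates
of \cite{NP}. So $G$ is the usual Seiberg--Witten monodromy group.

If a whole brane $p$ is moved past the next brane $p'$, then (\ref{move}) and
(\ref{creation}) leave all $m$'s unchanged and give
\begin{equation}
e_p\to e_p+C_{pp'}m_p,\qquad e_{p'}\to e_{p'}-C_{pp'}m_p . \label{move2}
\end{equation}
Transport along any path of separated configurations is a product of such
moves and their inverses. Define the transvection
\begin{equation}
T_v\,x=x+\la x,v\ra v .
\end{equation}
Applying (\ref{move2}) twice, we see that a full turn of $p$ around $p'$ acts
as $(T_{\gamma_{pp'}})^{C_{pp'}}$.

\section{Exact monodromy from string creation}

\subsection{Collisions of two branes}

Take a point which lies on exactly one wall $a_p=a_{p'}$, and a small
neighborhood $\mathcal N$ of its image in $U$. We compute the monodromy group
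of $\mathcal N\cap\Ur$, with a separated base point and with $p,p'$
consecutive.

By (W1), the points $z_A$ which belong to $p$ and $p'$ stay in one small disc,
and those of every other brane stay in a disc of their own. The total charge
leaving each disc is preserved by (\ref{move}). Hence for any local monodromy
$g$, the junction $gx-x$ is supported on $p$ and $p'$. There are three cases.

\medskip
(i) $C_{pp'}=0$. The monodromies of $p$ fix the prongs of $p'$, and conversely,
and the two sets of monodromies commute. A move between the two sets only
interchanges labels, and a move within one set preserves its total charge. So
$\lambda_p$ and $\lambda_{p'}$ are unchanged and the local group is trivial.

\medskip
(ii) $C_{pp'}=1$. The only junctions supported on $p,p'$ are the multiples of
$\gamma=\gamma_{pp'}$. So $gx=x+\phi(x)\gamma$ for an integral linear function
$\phi$. Invariance of the pairing gives
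$\phi(x)\la y,\gamma\ra=\phi(y)\la x,\gamma\ra$. Since $n_i\ge2$ there is a $y$
with $\la y,\gamma\ra=1$, and therefore $g=(T_\gamma)^{\phi(y)}$. A full turn
gives $T_\gamma$ itself. The local group is generated by $T_\gamma$.

\medskip
(iii) $p,p'\in i$. At the collision and at $q=0$, the function $h$ of (W2) has
a double zero. By the Morse lemma with parameters, $h=\tilde z^2+v$ in a
suitable coordinate $\tilde z$. At $q=0$ the critical value $v$ is
$(a_p-a_{p'})^2$ times a nonvanishing function. So for small $q$ we may use $v$
as one of the coordinates on $U$ and take $\mathcal N$ to be a polydisc. The
four branch points are
\begin{equation}
\tilde z^2=-v\pm2\sqrt{q_i},
\end{equation}
as in the pure $SU(2)$ theory. The group $\pi_1(\mathcal N\cap\Ur)$ is
generated by two loops around $v=\pm2\sqrt{q_i}$, which we reach by paths
avoiding the segment between these two values.

Each loop exchanges two branch points along an arc, which is the preimage of
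the corresponding path under $h$. The arc runs from the cut of $p$ to the cut
of $p'$ without crossing either. The same charge is tensionless at both ends,
because $\tau_i$ is a function of $h$. A string on the arc is therefore a
junction $\mu$ with
\begin{equation}
m_p=-m_{p'}=1,\qquad e_p=-e_{p'},\qquad\mbox{all other entries zero}.
\label{mono}
\end{equation}
For $\beta_1=\beta_2$ the move (\ref{move}) adds $(x_1+x_2)(1,-1)$ to
$(x_1,x_2)$, and this is $T_\mu$.

So the generators are $T_\mu$ and $T_{\mu+k\gamma}$ for some integer $k$, where
$\gamma=\gamma_{pp'}$ and $\la\mu,\gamma\ra=2$. On $\Z\mu\oplus\Z\gamma$ their
product has trace $2-4k^2$. This product exchanges $p$ and $p'$, so by
(\ref{move2}) its trace is $-2$. Thus $k=\pm1$. Since
$T_\mu(\mu\pm\gamma)=-(\mu\mp\gamma)$, the local group is the one generated by
the transvections in all the monopoles and dyons (\ref{mono}).

\subsection{A line which meets only two-brane collisions}

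We next show that there are no further generators. We use Zariski's theorem
\cite{HL}: if $\Sigma\subset\C^r$ is an algebraic hypersurface, then
$\pi_1(\ell\setminus\Sigma)\to\pi_1(\C^r\setminus\Sigma)$ is surjective for all
lines $\ell$ in a nonempty Zariski open set. Such lines are dense. It therefore
suffices to control an ordinary open set of lines, provided that we control
each line all the way to infinity.

Let $\Sigma\subset\mathcal A$ be the preimage of $U\setminus\Ur$. Choose a line
$a_p(s)=a_p^0+sc_p$ which meets the walls at distinct points, and for which the
$c_p$ of the gauge branes are distinct and nonzero. Surround each intersection
point by a small disc in the $s$-plane which maps into the corresponding
neighborhood $\mathcal N$. The same discs work for all lines in a small compact
neighborhood $\mathcal L$ of the chosen one.

We claim that for small $q$ no line in $\mathcal L$ meets $\Sigma$ outside these
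discs. For $|s|\le s_0$ the branes are separated there, by compactness. For
$|s|\ge s_0\ge1$ we use the invariance of (\ref{xi}) and (\ref{NP}) under
\begin{equation}
z\to z/s,\qquad a_p\to a_p/s,\qquad Y_i\to Y_i/s^{n_i},\qquad
q_i\to q_i/s^{b_i}.
\end{equation}
If $s_0$ is large, the rescaled gauge branes are close to the distinct nonzero
points $c_p$ and the flavor branes are close to the origin. These
configurations, including $s=\infty$, form a compact set. Because $b_i\ge0$,
the rescaled couplings are no larger than the original ones. The estimates (W1)
and (W2) do not require the flavor branes to be apart from one another. So all
these vacua are regular, which proves the claim.

Now fix such a small $q$ and pick a line in $\mathcal L$ to which Zariski's
theorem applies. Then $\pi_1(\mathcal A\setminus\Sigma)$ is generated by loops
which travel through separated configurations to one of the discs, make a loop
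inside it, and return. Their monodromies lie in the local groups of section
5.1, transported by (\ref{move2}).

A loop in $\Ur$ can be moved off the images of the walls. It then lifts to a
path in $\mathcal A\setminus\Sigma$ whose ends differ by a permutation of
branes of equal type. Every transposition is realized by an exchange in case
(iii). After composing with such exchanges the lift is closed, and the previous
paragraph applies. Finally, the line meets every wall, and (\ref{move2}) fixes
every $\gamma_{pp'}$. We arrive at the following statement.

\medskip
\noindent{\bf Result 1.} \emph{The exact monodromy group $G$ is generated by
the $T_{\gamma_{pp'}}$ for all pairs with $C_{pp'}=1$, together with
transvections $T_\mu$ in junctions obtained from (\ref{mono}) by the string
creation moves (\ref{move2}). Every pair of gauge branes of equal type
contributes such a $\mu$.}

\section{The monodromy group of quiver gauge theories}

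\subsection{Invariants of the monodromy}

Order the branes so that those of each type are consecutive. The terms of
(\ref{pair2}) which mix two types then vanish, and
\begin{equation}
\la x,x'\ra=\sum_p(m_pe'_p-e_pm'_p)
-\sum_{i}\ \sum_{p<p',\ p,p'\in i}(m_pm'_{p'}-m_{p'}m'_p). \label{pair3}
\end{equation}
Let $H$ be the lattice of all integers $(m_p,e_p)$, for gauge and flavor branes
alike, with no constraints and with the pairing (\ref{pair3}). It is
unimodular and contains $V$ as a primitive sublattice. Its elements may be
viewed as charges of external probes. For $v\in V$ the map $T_v$ extends to
$H$, and $(T_v-1)H\subset V$.

We call the quiver \emph{bipartite} if the gauged nodes and the flavor branes
can be colored black and white so that $C_{pp'}=1$ only between different
colors. In that case we define on $V$, for any ordering of the branes,
\begin{equation}
\sigma(x)=\sum_p\Big(m_pe_p+\frac{m_p^2}{2}\Big)+\sum_{p\ {\rm black}}e_p
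+\sum_{\substack{p<p'\\ p\ {\rm black},\ p'\ {\rm white}}}C_{pp'}m_pm_{p'}
\pmod 2 . \label{sigma}
\end{equation}
Here $\sum m_p^2$ is even because $\sum m_p=0$. Under the move (\ref{move2})
with $C_{pp'}=1$, the three sums change by $m_p^2-m_pm_{p'}$, $\pm m_p$ and
$\pm m_pm_{p'}$, and the total is even. If $C_{pp'}$ is even, each change is
even. So $\sigma$ is invariant under string creation.

In the ordering used for (\ref{pair3}) the last sum in (\ref{sigma}) vanishes,
and the second term of (\ref{pair3}) equals $\sum_pm_pm'_p$ mod 2. Hence
\begin{equation}
\sigma(x+y)=\sigma(x)+\sigma(y)+\la x,y\ra\pmod2 . \label{ref}
\end{equation}
Thus $\sigma$ is a quadratic refinement of the Dirac pairing, of the kind used
in wall-crossing \cite{GMN}. A refinement can be given arbitrary values on a
basis, so we can extend $\sigma$ to $H$. The choice of extension does not
affect the group defined below.

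We have $\sigma=1$ on the quarks and on the junctions (\ref{mono}), and so on
all the charges in Result 1. By (\ref{ref}), $T_v$ preserves $\sigma$ when
$\sigma(v)=1$. Let $\hat G$ be the group generated on $H$ by the transvections
of Result 1. We have shown that it is contained in
\begin{equation}
\G=\begin{cases}
\{g\in Sp(H)\ |\ (g-1)H\subset V,\ \ \sigma\circ g=\sigma\}
&\mbox{(bipartite)},\\
\{g\in Sp(H)\ |\ (g-1)H\subset V\}&\mbox{(otherwise)}.
\end{cases} \label{upper}
\end{equation}

\subsection{Determination of the group}

From now on $I$ has at least two nodes and some $n_i\ge3$. We prove that
$\hat G=\G$. The tools are classical: Eichler transformations and Janssen's
theory of vanishing lattices \cite{J}, which is also the tool of \cite{Ba}. Our
pairing on $V$ is degenerate and need not be unimodular modulo its radical, so
we give the argument in full and quote only one fact.

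Suppose that six vectors have pairing $\pm1$ along the edges of the $E_6$
diagram and $0$ otherwise. They span a unimodular lattice $V_0$. The fact is
that their transvections generate the whole stabilizer $\Theta\subset Sp(V_0)$
of the refinement which equals 1 on all six. Indeed, the group they generate
contains the level 2 congruence subgroup \cite{J}, and modulo 2 it is
$W(E_6)=O^-_6(\mathbb F_2)$.

\medskip
\noindent\emph{Step 1: a basis containing $E_6$.}
Call $v\in V$ good if $T_v\in\hat G$. The set of good vectors is
$\hat G$-invariant. In particular, if $u,v$ are good and $\la u,v\ra=\pm1$,
then $v+ku$ is good for every $k$. By Result 1 there is a good vector
$\mu_{pp'}$ with the magnetic charges (\ref{mono}) for each pair of equal type.

Take branes $1,2,3$ of one type and $4,5$ of an adjacent type. Add a multiple
of $\gamma_{34}$ to $\mu_{23}$ to make $\la\mu_{23},\mu_{45}\ra=0$. Then add
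multiples of $\gamma_{24}$ and $\gamma_{14}$ to $\mu_{12}$, in this order, to
make $\la\mu_{12},\mu_{23}\ra=0$ and $\la\mu_{12},\mu_{45}\ra=0$. The three
vectors remain good. Their pairings with the quarks are
\begin{equation}
\begin{array}{c|rrr}
 &\gamma_{14}&\gamma_{25}&\gamma_{34}\\ \hline
\mu_{12}&1&-1&0\\
\mu_{23}&0&1&-1\\
\mu_{45}&-1&1&-1
\end{array} \label{table}
\end{equation}
In the sum
\begin{equation}
\kappa=\gamma_{25}+\mu_{12}-\mu_{23}+\gamma_{14}+\gamma_{34}+\mu_{45}
\end{equation}
each term has pairing $\pm1$ with the sum of the preceding ones. So $\kappa$ is
the image of $\gamma_{25}$ under transvections in the other five vectors. By
(\ref{table}), the chain $\mu_{12},\gamma_{14},\mu_{45},\gamma_{34},\mu_{23}$
with $\kappa$ attached to $\mu_{45}$ is an $E_6$ diagram. Its span $V_0$ is the
span of the six vectors in (\ref{table}).

Consider the graph whose vertices are the branes and whose edges are the pairs
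with $C_{pp'}=1$. Choose a spanning tree which contains $14$, $25$, $34$ and
has the flavor branes as leaves. The quarks on this tree, together with the
$\mu_{p,p+1}$ of each type, form a basis of $V$ made of good vectors. A tree
edge at a gauge brane $p$ has pairing $\pm1$ with each basis monopole ending at
$p$. We can therefore list the basis, starting with the six vectors above, so
that each later vector has pairing $\pm1$ with an earlier one.

In steps 2--4, $\sigma$ denotes a refinement on $H$ which equals 1 on this
basis. For a bipartite quiver it agrees with (\ref{sigma}). Let
$G_0\subset\hat G$ be generated by the transvections in the basis. It preserves
$\sigma$ and contains $\Theta$.

\medskip
\noindent\emph{Step 2: two operations.}
Split $H=V_0\oplus H_1$ and $V=V_0\oplus V_1$ orthogonally. For
$\la w,y\ra=0$ define
\begin{equation}
E_c(w,y)\,x=x+\la x,w\ra y+\la x,y\ra w+c\la x,w\ra w .
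\end{equation}
This map is symplectic, and direct substitution gives
\begin{equation}
E_c(w,y)E_{c'}(w,y')=E_{c+c'+\la y',y\ra}(w,y+y'),\qquad
T_{y+w}T_y^{-1}=E_1(w,y). \label{E}
\end{equation}
Below $w$ is always a primitive vector of $V_0$ with $\sigma(w)=0$. Then
$E_c(w,y)$ preserves $\sigma$ exactly when $c=\sigma(y)$ mod 2, and we write
$E(w,y)$ for any such choice. Two choices differ by a power of
$T_w^2\in\Theta$.

Every primitive $v\in V_0$ lies in a hyperbolic plane. Its orthogonal
complement in $V_0$ is a sum of two more hyperbolic planes, each containing a
primitive vector with $\sigma=1$. The sum of these two vectors is a $w$ which
is orthogonal to $v$ and spans with it a primitive sublattice. Adding one of
them to the partner of $v$ if necessary, we also find a $w$ with
$\la v,w\ra=1$. The complement of this last pair is determined up to
isomorphism by its Arf invariant. Hence $\Theta$ is transitive on the primitive
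vectors with a given value of $\sigma$.

These two choices of $w$ give two operations on a vector
$\eta=\eta_0+\eta_1\in V_0\oplus H_1$. Write $\eta_0=kv$ with $v$ primitive,
and let $y\in V_1$.
\begin{itemize}
\item[(A)] With the first choice, $E(w,y)\eta=\eta+\la\eta_1,y\ra w$. If
$\gcd(k,\la\eta_1,y\ra)=1$, this makes $\eta_0$ primitive and leaves $\eta_1$
unchanged. Such a $y$ exists whenever $\la\eta,V\ra=\Z$.
\item[(B)] If $\eta_0=v$ is primitive, then with the second choice $E(w,y)$
adds $y$ to $\eta_1$. The new $\eta_0$ is primitive, because its pairing with
$w$ is still 1.
\end{itemize}

\medskip
\noindent\emph{Step 3: $G_0$ contains $E(w,y)$ for all $y\in V_1$.}
Let $S$ be the set of $y\in V_1$ with $E(w,y)\in G_0$. It does not depend on
$w$, by conjugation with $\Theta$, and it is a subgroup by (\ref{E}). We show
along our list that the $V_1$ component of each basis vector lies in $S$. For
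the first six this component is zero.

Let $\delta=\delta_0+y$ have pairing $\pm1$ with an earlier vector
$\delta_0'+y'$, so that $y'\in S$. Since
$\la\delta_0,\delta_0'\ra+\la y,y'\ra=\pm1$, operation (A) with $y'$ lets us
assume that $\delta_0$ is primitive. It preserves $y$ and the property
$T_\delta\in G_0$. Take $w$ orthogonal to $\delta_0$ as in the first choice.
Then $\delta_0+w$ is primitive and has the same $\sigma$ as $\delta_0$. So
$\delta+w\in\Theta\delta$, and $E(w,\delta)=T_{\delta+w}T_\delta^{-1}$ lies in
$G_0$. Multiplying by $E(w,-\delta_0)\in\Theta$ gives $y\in S$. Hence $S=V_1$.

\medskip
\noindent\emph{Step 4: these elements generate.}
We show by induction on the rank of the primitive sublattice $V_1\subset H_1$
that $\Theta$ and the $E(w,y)$ generate every $\sigma$-preserving $g\in Sp(H)$
with $(g-1)H\subset V_0\oplus V_1$. If $V_1=0$, then $g$ fixes $H_1$ pointwise
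and lies in $\Theta$.

Otherwise choose $\zeta\in H_1$ and $y_*\in V_1$ with $\la\zeta,y_*\ra=-1$. The
vector $g\zeta$ lies in $\zeta+V$ and satisfies $\la g\zeta,V\ra=\Z$. By (A)
and (B) we can bring it to the form $\zeta+w$ with $w\in V_0$ primitive. Since
$\sigma$ is preserved, $\sigma(w)=0$, and then $E(w,y_*)(\zeta+w)=\zeta$. So we
may assume $g\zeta=\zeta$. This implies
$(g-1)H\subset V_0\oplus(V_1\cap\zeta^\perp)$, and the induction hypothesis
applies. For bipartite quivers we have proved $\hat G=\G$.

\medskip
\noindent\emph{Step 5: quivers which are not bipartite.}
The graph of step 1 now has a cycle of odd length. The quarks on it are
mutually orthogonal and sum to zero, so one of them has $\sigma(\gamma)=0$. It
is good and $\la\gamma,V\ra=\Z$. By (A) and (B) it can be moved to a primitive
vector of $V_0$. Using $\Theta$, all primitive vectors of $V_0$ are then good,
so $Sp(V_0)\subset\hat G$. By conjugation, $\hat G$ contains an $E_c(w,y)$ for
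every primitive $w\in V_0$ and every $y\in V_1$. Step 4 now goes through with
no condition on $\sigma$.

\medskip
This completes the proof of our main statement.

\medskip
\noindent{\bf Result 2.} \emph{Under the assumptions of section 2, suppose that
at least two nodes are gauged and that some $n_i\ge3$. Then the exact monodromy
group is the restriction of (\ref{upper}) to the charge lattice,}
\begin{equation}
G=\G\big|_V . \label{main}
\end{equation}

\subsection{Comments on some consequences}

First we forget the flavor charges. They form the radical $F$ of $V$, which
consists of the junctions with $m=0$ and with $e_p$ constant on each gauged
node. The gauge charges form the lattice $V/F$ of rank $2r$. Write
$V=V'\oplus F$. An element of $Sp(V')$ which is congruent to 1 modulo twice the
determinant of the pairing extends to $H$, by the identity on $V'^\perp$, with
$(g-1)H\subset2V$. It therefore lies in $\G$. So $G$ always acts on the gauge
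charges as a subgroup of finite index in $Sp(V/F)$.

Next suppose that there is a flavor brane or that $\gcd(n_i)=1$. Then the
electric charges fill the weight lattice and $V/F$ is unimodular. If the quiver
is not bipartite, (\ref{main}) gives all of $Sp(2r,\Z)$. The same holds if
$\sigma$ is nonzero on $F$, because every gauge charge then has a lift $v$ with
$\sigma(v)=1$, and $T_v\in\G$. If $\sigma$ vanishes on $F$, it descends to
$V/F$ and the image is its stabilizer.

On $F$ we have $\sigma=\sum_{\rm black}e_p$. This sum runs over the common
multiples of the greatest common divisor of the black $n_i$ and that of the
white $n_i$, where a flavor brane counts as a node with $n=1$. So $\sigma$
vanishes on $F$ exactly when all nodes of one color, say black, have even
$n_i$. In this case let $n_b$ be the total number of black branes. Let $\zeta$
be the junction with $m=(1,-1,\dots,1,-1)$ on each black node and all other
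entries zero. The electric charges form a Lagrangian sublattice on which
$\sigma(x)=\la\zeta,x\ra$ mod 2. Hence the Arf invariant is
$\sigma(\zeta)=n_b/2$ mod 2. Counting the refinements with this invariant, we
find that the index of the monodromy group in $Sp(2r,\Z)$ is
\begin{equation}
\begin{cases}
2^{r-1}\big(2^r+(-1)^{n_b/2}\big)&\mbox{if bipartite, with all $n_i$ of one
color even},\\
1&\mbox{otherwise}.
\end{cases} \label{index}
\end{equation}

For example, $SU(3)\times SU(5)$ with one bifundamental has the full group
$Sp(12,\Z)$, whereas $SU(3)\times SU(2)$ has a subgroup of index 28 in
$Sp(6,\Z)$. The invariant in the second example can be seen independently on
the spectral curve
\begin{equation}
\Psi(y,z)=y^3-R_1(z)y^2+q_1R_2(z)y-q_1^2q_2=0,\qquad \deg R_1=3,\ \deg R_2=2 .
\end{equation}
Its holomorphic differentials are $\{1,y,yz\}\,dz/\partial_y\Psi$. At the point
$Q$ at infinity where $y\sim z^3$, they vanish to orders $4,1,0$. So $2Q$ is an
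odd theta characteristic, one of 28, and it is fixed by every monodromy. This
agrees with (\ref{index}).

Result 2 also covers $N\ge2$ regular D3-branes on $\C^2/\Gamma$ with
$|\Gamma|\ge3$. For $N\ge3$ it includes the massless superconformal theory. The
McKay graph is bipartite unless $\Gamma$ is cyclic of odd order. So the
condition on $\sigma$ is present exactly when $|\Gamma|$ is even.

Finally, (A), (B) and the transitivity on $V_0$ show that the charges $v\in V$
with $\la v,V\ra=\Z$, and with $\sigma(v)=1$ in the bipartite case, form a
single $G$-orbit. This orbit contains the monopoles (\ref{mono}). Each such
charge is therefore carried by a hypermultiplet which becomes massless at the
end of some path on the Coulomb branch.

\section{Conclusions}

We have extended the relation between string creation and monodromy from the
1-loop shift (\ref{oneloop}) to the whole nonperturbative monodromy group. The
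main step was that $b_i\ge0$ allows a complete generic line to avoid all
collisions of more than two branes. Loops around strongly coupled singularities
are then products of two-brane monodromies, and the resulting group is
(\ref{main}).

Some cases remain. For a single node, or when all gauge groups are $SU(2)$,
Result 1 gives generators but we have not given a closed form. Formula
(\ref{main}) cannot hold for all of these: for a single node the curve is
hyperelliptic, and the action on its homology mod 2 factors through a
permutation group of the branch points. We have not treated the $\Z_2$ orbifold
with both nodes gauged, masses for which two walls coincide, or couplings $q_i$
which are not small.

The argument of section 5.2 uses little beyond scaling and control at weak
coupling. We expect, but have not shown, that it extends to Lagrangian
$\mathcal N=2$ theories with other gauge groups and representations.

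\appendix
\section{Estimates at small instanton factors}

Here we prove (W1) and (W2). Constants are uniform on the compact set of brane
positions under consideration.

\bigskip
\noindent[{\bf Convergence}]
\medskip

In a fundamental representation, the weight spaces of depth $K=\sum_jk_j$ are
spanned by words of length $K$ in the lowering operators. So the $N_i(k)$ at
depth $K$ sum to at most $|I|^K$. The root multiplicities at height $K$ obey
the same bound. Hence $\varphi_i(\xi)=\X_i/Y_i$ and the product over roots in
(\ref{D}) converge for small $\xi$, and both equal 1 at $\xi=0$.

\bigskip
\noindent[{\bf Away from the gauge branes}]
\medskip

Substituting $Y_j=R_j/\varphi_j$ in (\ref{xi}) gives
\begin{equation}
\xi_i\prod_j\varphi_j(\xi)^{C_{ij}}
=q_i\prod_jt_j^{C_{ij}}\prod_p(z-a_p)^{C_{ip}} .
\end{equation}
The right hand side has poles only at gauge branes and behaves as $z^{-b_i}$ at
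infinity. So it is uniformly $O(q)$ outside the discs. The left hand side,
viewed as a map of $\xi$, is tangent to the identity at $\xi=0$. By the inverse
function theorem there is a unique small solution. It is holomorphic and has
$\varphi_j=1+O(q)$. Then $Y_j\ne0$, and $D\ne0$ by (\ref{D}). This proves (W1).
The value of $\xi$ at $z=\infty$ does not depend on $u$, which gives the
asymptotic form of $D$ used in section 2.

\bigskip
\noindent[{\bf Near gauge branes of one type}]
\medskip

Put
\begin{equation}
Y_i'=Y_i\xi_i,\qquad X=Y_i+Y_i',\qquad
\Pi=Y_iY_i'=P_i\prod_{j\ne i}Y_j^{C_{ij}} .
\end{equation}
We use $X$ and the $Y_j$ with $j\ne i$ as variables, in a compact subset of
$\C\times(\C^*)^{|I|-1}$. There $Y_i$ and $Y_i'$ are bounded.

A term of depth $K$ in any $\X_l$ has the form
$\prod_jP_j^{k_j}Y_j^{\nu_j}$ with $|\nu_j|\le2K+1$. Combine each term having
$\nu_i>0$ with its image under $s_i$. Their sum is
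\begin{equation}
\prod_jP_j^{k_j}\prod_{j\ne i}Y_j^{\nu_j}\,
\big(Y_i^{\nu_i}+Y_i'^{\,\nu_i}\big), \label{sym}
\end{equation}
and the bracket is a polynomial in $X$ and $\Pi$. Terms with $\nu_i=0$ do not
involve $Y_i$. Each expression is bounded by $c\,(cq)^K$ for a constant $c$. So
the series converges to a holomorphic function of our variables, and
\begin{equation}
\X_i=X+O(q),\qquad \X_j=Y_j+O(q)\quad(j\ne i).
\end{equation}
On the disc of (W2), the $R_j$ with $j\ne i$ and all the $P_j/q_j$ are bounded
away from zero. Hence (\ref{NP}) has a solution $X=R_i+O(q)$,
$Y_j=R_j+O(q)$, holomorphic in $z$, $u$ and the $q_j$. Away from the zeros of
$R_i$, the root $Y_i\approx X$ has small $\xi$, so it is the branch found
above.

The function $\Pi/q_i$ is holomorphic and nonvanishing, also at $q=0$. Since
$\xi_i=Y_i'/Y_i$, we have
\begin{equation}
h=2\sqrt{q_i}\cos\pi\tau_i=\frac{X}{\sqrt{\Pi/q_i}} ,
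\end{equation}
which has the stated properties. The variable $Y_i$ cancels from
$\xi_j^2\xi_i^{C_{ij}}$, which is thus holomorphic and nonvanishing. So
$\tau_j+\frac12C_{ij}\tau_i$ is holomorphic.

It remains to examine (\ref{D}). The root $\alpha_i$ contributes
$Y_i^2(1-\xi_i)^2=(\Pi/q_i)(h^2-4q_i)$. The other positive roots are permuted
by $s_i$. In each orbit choose $\beta$ so that $\xi_\beta$ contains a
nonnegative power of $Y_i$, and let $K\ge1$ be its height. As in (\ref{sym}),
both $\xi_\beta$ and $\xi_{s_i\beta}$ are bounded by $(cq)^K$. The product over
these roots is therefore $1+O(q)$. This proves (W2).

\end{document}
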